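\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ve{\varepsilon}
\def\p{\partial}
\def\scal{\operatorname{scal}}
\def\Ric{\operatorname{Ric}}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}
\def\sing{\operatorname{sing}}
\def\qed{\hfill$\Box$\par\medskip}
\newcommand{\sect}[1]{\section*{\large #1}}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1}\quad\itshape}{\par\medskip}
\newcommand{\pf}[1][Proof]{\par\noindent\textbf{#1}\quad}

\begin{document}

\begin{center}
{\Large\bf Doubling Singular Minimal Hypersurfaces:\\[1mm] a Short Proof by Minimax}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{1. Introduction}

A manifold can be shown to admit no metric of positive scalar curvature by means of the Dirac operator [GL] or by means of minimal hypersurfaces [SY]. The second method needs no spin structure. It rests on the fact that a smooth two-sided area minimizer inherits $\scal>0$ from its ambient space after a conformal change. In high dimensions the minimizer may be singular, and Christ and Lohkamp [CL] proposed to replace it by a closed smooth manifold, the double of the complement of a neighborhood of the singular set. This paper gives a short proof of their theorem.

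Let $(M^{n+1},g)$, $n\ge7$, be a closed manifold with $\scal>0$, oriented as in [CL]. Let $H^n$ be (the support of) an area minimizing integral current in a class $\alpha\in H_n(M,\Z)$. We write $\Sigma$ for its singular set, $N=H\setminus\Sigma$ for its regular part and $g_H$ for the induced metric on $N$.

\begin{stmt}{Theorem}
Let $\ve>0$. The $\ve$-neighborhood of $\Sigma$ in $H$ contains a smoothly bounded open neighborhood $V_\ve$ of $\Sigma$ with the following properties.
\begin{enumerate}
\item[(i)] $H\setminus V_\ve$ carries a smooth metric $\gamma$, conformal to $g_H$, with $\scal(\gamma)>0$ and with boundary of positive mean curvature.
\item[(ii)] The double of $H\setminus V_\ve$ along $\p V_\ve$ carries a smooth mirror symmetric metric $g_\ve$ with $\scal(g_\ve)>0$. It equals $\gamma$ outside an arbitrarily thin collar of $\p V_\ve$. In the collar, where $\gamma=dt^2+\gamma_t$, it is a generalized warped product $dt^2+\gamma_{h(t)}$.
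\end{enumerate}
\end{stmt}

The $\ve$-neighborhood may be measured in $M$ or intrinsically in $H$. Mean curvatures refer to the outer normal, so that they are positive for Euclidean balls.

The argument of [CL] proceeds by induction over tangent cones. It constructs Perron solutions and stratified barriers, and it defers several steps to companion papers. Lohkamp returned to the theorem in [L1, Theorems 1 and 3], and in [L2], [L3] he obtained a version with a minimal, possibly singular, boundary. These later papers also allow $\scal\ge0$. They rely on a potential theory for $H\setminus\Sigma$ developed for the purpose, and they again transplant deformations from tangent cones. The recent descent schemes of Bi, Hao, He, Shi and Zhu [BHHSZ], Brendle and Wang [BW] and Bi and Zhu [BZ] have a different goal. They move $\Sigma$ to infinity and retain a weighted or spectral form of $\scal>0$ on the resulting open manifold.

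The proof below has no induction on the dimension and no analysis on cones. It uses only classical regularity theory and standard elliptic estimates, and it has three steps.

\medskip
\textbf{1.} Let $\rho$ be the regularity scale of $H$. Solving one linear equation, we find a function $u\ge c\rho^{-4/3}$ such that $(uG)^{2/(n-1)}g_H$ has $\scal>0$ for \emph{every} positive $G$ with $2\Delta G\le G$ (sections 2 and 3). In this metric a hypersurface has area $\int uG$, which is \emph{linear} in $G$.

\textbf{2.} We cover a level set $\{\rho=r\}$ by small balls and treat them as obstacles for an area minimizing problem. To each ball belongs an explicit function $G_i$, of size $r^{2-n}$ near that ball. Among all convex combinations $G$ of the $G_i$ we choose one that \emph{maximizes the minimum}. Then for each $i$ some minimizer has bounded area with respect to the single weight $uG_i$. To reach the $i$-th ball it would need weighted area of order $r^{-4/3}\cdot r^{2-n}\cdot r^{n-1}=r^{-1/3}$. So it stays away from that ball, and the intersection of these minimizers avoids all the obstacles (section 4).

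\textbf{3.} We smooth the resulting mean convex boundary and take the double (section 5).

\medskip
Step 2 replaces the whole construction of barriers. To my knowledge it is new, as is the use of the product $uG$ that makes it possible; the minimax principle behind it is the familiar one from game theory. The other ingredients have known sources. The plan of combining functions of Green's type with an obstacle problem is that of [CL], and density estimates serve to keep minimizers away from $\Sigma$ in [L3]. Lemma (2.1) is due to Cheeger and Naber [CN]. Their estimates, and conformal factors restricted from the ambient space, are used in [BW]. The construction of $u$ by exhaustion follows [FS]. The smoothing in step 3 is due to Gromov [G], and the doubling to Gromov and Lawson [GL] and Almeida [A]. Proofs of all these steps are included.

\sect{2. Area Minimizers and their Regularity Scale}

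We scale $g$ so that $\scal_M\ge2$. Ambient distances and balls are written $d_M$ and $B^M_s(x)$. Until section 5 the symbols $\nabla$, $\Delta$, $B_s(x)$ and the volume $|\cdot|$ refer to $(N,g_H)$, and $A$ is the second fundamental form of $N\subset M$. The letters $c,C$ denote positive constants which, unless stated otherwise, depend only on $M$ and $H$.

We use the following classical facts about area minimizing currents of codimension one ([F], [S, Chapters 4--7]).
\begin{enumerate}
\item[(F1)] The mass of $H$ in any ball $B_s^M(x)$ is at most $Cs^n$.
\item[(F2)] Let $x_k\in M$ and $R_k\to0$, and magnify $H$ by $1/R_k$ in normal coordinates at $x_k$. A subsequence converges to a locally area minimizing current $T$ in $\R^{n+1}$, possibly zero. The set $\sing T$ is closed and has Hausdorff dimension at most $n-7$.
\item[(F3)] On each compact subset of $\R^{n+1}\setminus\sing T$, the members of this subsequence are eventually regular, with uniformly bounded second fundamental forms.
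\end{enumerate}
Multiplicities are allowed here, since such currents are locally sums of nested minimizing boundaries.

Fix $s_0\in(0,1)$ smaller than the injectivity radius of $M$. The \emph{regularity scale} is defined by $\rho=0$ on $\Sigma$ and
\[
\rho(x)=\sup\{s\le s_0 : B^M_s(x)\cap\Sigma=\emptyset \text{ and } |A|\le1/s\text{ on }N\cap B^M_s(x)\},\qquad x\in N.
\]
It is positive on $N$ and $1$-Lipschitz for $d_M$. In particular $\{\rho\ge r\}$ is a compact subset of $N$ for every $r>0$. The Gauss equation
\begin{equation}\label{gauss}
\scal_H=\scal_M-2\Ric_M(\nu,\nu)-|A|^2
\end{equation}
shows that $|\scal_H|\le C\rho^{-2}$.

\begin{stmt}{Lemma (2.1)}
$\int_N\rho^{-a}<\infty$ for $0<a<7$.
\end{stmt}

\pf Fix $\beta$ with $n-7<\beta<n-a$. We claim that there is a $\lambda>0$ with the following property: for all $x\in M$ and $R\le\lambda$, the set $\{\rho\le\lambda R\}\cap B^M_R(x)$ can be covered by finitely many ambient balls whose radii satisfy $\sum R_j^\beta\le R^\beta/2$.

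Otherwise there are counterexamples $x_k,R_k$ for $\lambda=1/k$, and we pass to a limit $T$ as in (F2). Cover $\sing T\cap\overline{B_1(0)}$ by finitely many open balls whose radii satisfy $\sum r_j^\beta<1/2$. By (F3), $\rho/R_k$ is bounded away from zero on the rest of $\overline{B_1(0)}$ for large $k$. So these balls, slightly enlarged and scaled back, form a cover of the required kind. This contradiction proves the claim.

Now cover $H$ by a fixed finite family of balls of radius $\lambda$. Given $r>0$, replace each ball of radius $R\ge r/\lambda$ by the balls provided by the claim, and repeat. At each stage $\{\rho\le r\}$ remains covered and $\sum R_j^\beta$ does not increase. A replacement reduces the radius by at least the factor $2^{-1/\beta}$, so the process ends with all $R_j<r/\lambda$. By (F1),
\[
|\{\rho\le r\}|\le C\sum R_j^n\le C(r/\lambda)^{n-\beta}\sum R_j^\beta\le C(\beta)\,r^{n-\beta}.
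\]
Since $n-\beta>a$, summation over dyadic values of $r$ proves the lemma.\qed

\sect{3. A Linear Family of Conformal Factors}

Since $M$ and $N$ are oriented, $N$ is two-sided. It therefore satisfies the stability inequality $\int|\nabla\varphi|^2\ge\int(|A|^2+\Ric_M(\nu,\nu))\varphi^2$. With (\ref{gauss}) and $\scal_M\ge2$ this gives
\begin{equation}\label{stab}
\int_N\varphi\, L\varphi\ge\int_N\varphi^2\quad\text{for }\varphi\in C_c^\infty(N),\qquad\text{where } L:=-2\Delta+\scal_H-1 .
\end{equation}
Hence, on each smoothly bounded $U\Subset N$, the Dirichlet problem for $L$ is uniquely solvable and the maximum principle holds.

Since $N$ is minimal, the Laplacian of the restriction of an ambient function is the trace of its ambient Hessian over $TN$. We fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1/4]$ and $\chi=0$ on $[1/2,\infty)$.

\begin{stmt}{Lemma (3.1)}
There is a smooth function $u$ on $N$ with
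\[
Lu>0,\qquad u\ge c\rho^{-4/3},\qquad|\Delta u|\le C\rho^{-2}u .
\]
\end{stmt}

\pf Choose a smooth $f$ with $\rho^{-10/3}\le f\le2\rho^{-10/3}$. Since $20/3<7$, Lemma (2.1) shows that $f\in L^2(N)$. Exhaust $N$ by smoothly bounded sets $U_j\Subset N$ and solve $Lu_j=f$ in $U_j$ with $u_j=0$ on $\p U_j$. By (\ref{stab}), $\|u_j\|_{L^2}\le\|f\|_{L^2}$. Interior estimates give a subsequence converging smoothly on compact sets to a solution of $Lu=f$.

Let $x\in N$, $s=\rho(x)$ and $\eta=\chi(d_M(x,\cdot)/s)$. On the support of $\eta$ in $H$ we have $s/2\le\rho\le3s/2$, and so $L\eta\le Cs^{-2}$ and $f\ge cs^{-10/3}$ there. Thus $L(cs^{-4/3}\eta)\le f$ on $N$ for a suitable $c$. The maximum principle gives $u_j\ge cs^{-4/3}\eta$ for large $j$, and hence $u(x)\ge c\rho(x)^{-4/3}$.

It follows that $f\le C\rho^{-2}u$. The equation $2\Delta u=(\scal_H-1)u-f$ now gives the last estimate.\qed

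We keep this function $u$ for the rest of the paper.

\begin{stmt}{Lemma (3.2)}
If $G>0$ is smooth and $2\Delta G\le G$ on $N$, then $\gamma=(uG)^{2/(n-1)}g_H$ has $\scal(\gamma)>0$.
\end{stmt}

\pf Put $X=\nabla\log u$ and $Y=\nabla\log G$. The conformal transformation law reads
\begin{align*}
(uG)^{2/(n-1)}\scal(\gamma)&=\scal_H-2\Delta\log(uG)-\tfrac{n-2}{n-1}|X+Y|^2\\
&=\frac{Lu}{u}+\Big(1-\frac{2\Delta G}{G}\Big)+\Big(2|X|^2+2|Y|^2-\tfrac{n-2}{n-1}|X+Y|^2\Big).
\end{align*}
The first term is positive and both brackets are non-negative.\qed

\begin{stmt}{Lemma (3.3)}
For $p\in H$ and $0<r\le s_0/4$ there is a smooth function $G=G_{p,r}\ge1$ on $N$ with $2\Delta G\le G$ and
\[
|\nabla G|\le CG/r,\qquad G+|\nabla G|\le C\,d_M(p,\cdot)^{1-n},\qquad G\ge cr^{2-n}\ \text{ on }N\cap B^M_r(p).
\]
The constants do not depend on $p$ or $r$.
\end{stmt}

\pf Let $d=d_M(p,\cdot)$ and $q=(r^2+d^2)^{1/2}$. Where $d\le s_0$, minimality gives
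\begin{equation}\label{dist}
\Delta d^2\ge2n-Cd^2,\qquad|\nabla d^2|\le2d .
\end{equation}
For $0<a\le n-2$ it follows that $\Delta q^{-a}\le-a(n-2-a)q^{-a-2}+Cq^{-a}$. Therefore
\[
\Delta(q^{2-n}+q^{3-n})\le-(n-3)q^{1-n}+Cq^{2-n},
\]
and the right side is bounded above independently of $p$ and $r$. So the function
\[
G=\Lambda+\chi(d/s_0)\,(q^{2-n}+q^{3-n})
\]
has $\Delta G\le C$, and we choose the constant $\Lambda=2C+1$. The remaining estimates follow from $|\nabla q|\le1$ and $\max(r,d)\le q\le r+d$.\qed

\sect{4. Barriers from a Minimax Choice}

Sets of finite perimeter in $N$ are considered up to null sets. We write $\p^*E$ for the reduced boundary and $P(E;U)$ for the perimeter in $U$. For a smooth weight $w>0$, the weighted perimeter $P_w(E)=\int_{\p^*E}w$ is lower semicontinuous in $L^1$ and satisfies
\begin{equation}\label{sub}
P_w(E\cap F)+P_w(E\cup F)\le P_w(E)+P_w(F);
\end{equation}
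see [Ma] for these and the other basic properties of perimeter used below.

\begin{stmt}{Proposition (4.1)}
Let $K\subset N$ be a compact smoothly bounded domain. There are a smooth $G>0$ with $2\Delta G\le G$, a constant $b>0$, and a set $E$ with $K\subset E\Subset N$ which minimizes $P_{uG}(E)-b|E|$ among all subsets of some neighborhood of $\overline E$.
\end{stmt}

In this section constants may also depend on $K$. They never depend on the small parameter $r<\frac14\min_K\rho$. If $\{\rho=r\}$ is empty we can take $E=\{\rho>r\}$ and $G=b=1$, so we assume that it is not.

Near a point $p$ with $\rho(p)=r$, the bound on $A$ makes $N$ a graph of small slope on a scale comparable to $r$. So there is a fixed $\theta\in(0,1/16)$ such that normal coordinates identify $B_{8\theta r}(p)\Subset N$ with a Euclidean ball, with bi-Lipschitz constant at most $2$. On this ball $r/2\le\rho\le 3r/2$.

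Cover the compact set $\{\rho=r\}$ by finitely many open balls $B_i=B_{\theta r}(p_i)$ with $\rho(p_i)=r$. Their number $k$ will play no role. We write $tB_i=B_{t\theta r}(p_i)$ and $G_i=G_{p_i,r}$. Our competitors are the subsets of the compact set
\[
D=\{\rho\ge r\}\setminus\bigcup_iB_i\ \supset K .
\]
For $\mu$ in the simplex $S=\{\mu\in\R^k:\mu_i\ge0,\ \sum\mu_i=1\}$ put $w_\mu=u\sum\mu_iG_i$. Uniformly in $r$, $\mu$ and $i$ we have
\begin{enumerate}
\item[(a)] $w_\mu+|\nabla w_\mu|\le C$ on $K$,
\item[(b)] $w_\mu\ge c$ on $N$, and $\sup_{4B_i}w_\mu\le C\inf_{4B_i}w_\mu$,
\item[(c)] $uG_i\ge c\,r^{1-n-1/3}$ on $4B_i$.
\end{enumerate}
These follow from (3.1) and (3.3). For the second part of (b), apply the Harnack inequality [GT, Theorem 8.20] to $u$, which satisfies $|\Delta u|\le Cr^{-2}u$ on $8B_i$, and note that $|\nabla\log\sum\mu_jG_j|\le C/r$.

Fix a smooth vector field $Z$ on $N$ with $|Z|\le1$ which equals the outer unit normal along $\p K$. By (a) there is a $b>0$, independent of $r$ and $\mu$, with $\dv(w_\mu Z)<b$ on $K$. Define
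\[
J_\mu(E)=P_{w_\mu}(E)+b\,|N\setminus E|,\qquad m(\mu)=\min_{E\subset D}J_\mu(E).
\]
The volume $|N|$ is finite, and the minimum is attained by the compactness theorem for sets of finite perimeter. Let $J_i$ be the functional belonging to the vertex $e_i$ of $S$, so that $J_\mu=\sum\mu_iJ_i$. By (a),
\[
m(\mu)\le J_\mu(K)\le C_0
\]
with $C_0$ independent of $r$ and $\mu$.

\begin{stmt}{Lemma (4.2)}
There is a $\mu\in S$ such that, for every $i$, some minimizer $E_i$ of $J_\mu$ satisfies $J_i(E_i)\le C_0$.
\end{stmt}

\pf As an infimum of linear functions, $m$ is upper semicontinuous. Let $\mu$ be a maximum point. Fix $i$. For $0<t<1$ let $E^t$ be a minimizer for the parameter $(1-t)\mu+te_i$. Then
\[
(1-t)J_\mu(E^t)+tJ_i(E^t)\le m(\mu)\le J_\mu(E^t).
\]
This gives $J_i(E^t)\le m(\mu)$, and also $J_\mu(E^t)\le m(\mu)/(1-t)$ because $J_i\ge0$. As $t\to0$, a subsequence of the $E^t$ converges in $L^1$ to a set $E_i\subset D$. By lower semicontinuity, both $J_\mu(E_i)$ and $J_i(E_i)$ are at most $m(\mu)\le C_0$.\qed

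\begin{stmt}{Lemma (4.3)}
If $r$ is small enough, then $|E_i\cap2B_i|=0$ for every $i$.
\end{stmt}

\pf By (c) and (4.2), $P(E_i;4B_i)\le Cr^{n-1+1/3}$. The set $E_i$ misses $B_i$, which is a definite fraction of $4B_i$. The Poincar\'e inequality on $4B_i$ therefore gives
\begin{equation}\label{small}
|E_i\cap4B_i|\le Cr\,P(E_i;4B_i)\le Cr^{n+1/3}.
\end{equation}
The rest is the usual density estimate. Let $v(s)=|E_i\cap B_s(p_i)|$. For almost every $s<4\theta r$, comparison of $E_i$ with the competitor $E_i\setminus B_s(p_i)$ gives
\[
\int_{\p^*E_i\cap B_s(p_i)}w_\mu\ \le\ \int_{E_i\cap\p B_s(p_i)}w_\mu+b\,v(s).
\]
By (b) this implies $P(E_i;B_s(p_i))\le Cv'+Cv$. The isoperimetric inequality for $E_i\cap B_s(p_i)$ now yields
\[
v^{(n-1)/n}\le C\big(P(E_i;B_s(p_i))+v'\big)\le Cv'+Cv .
\]
Since $v^{1/n}\le Cr$, the last term can be absorbed on the left when $r$ is small. Thus $(v^{1/n})'\ge c$ almost everywhere on $\{v>0\}$. If $v(2\theta r)$ were positive, integration would give $v(4\theta r)\ge cr^n$. For small $r$ this contradicts (\ref{small}).\qed

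\pf[Proof of (4.1)] Fix $r$ as in (4.3) and $\mu$ as in (4.2), and put $G=\sum\mu_iG_i$ and $w=w_\mu$. By (\ref{sub}), the intersection of two minimizers of $J_\mu$ is a minimizer. Hence $E=E_1\cap\dots\cap E_k$ is one. By (4.3) it lies in $D\setminus\bigcup2B_i$. This is a compact subset of the interior of $D$, because the $B_i$ cover $\{\rho=r\}$.

It remains to show that $K\subset E$. By (\ref{sub}) and the divergence theorem,
\[
P_w(E\cup K)-P_w(E)\le P_w(K)-P_w(E\cap K)\le\int_{K\setminus E}\dv(wZ).
\]
Thus $0\le J_\mu(E\cup K)-J_\mu(E)\le\int_{K\setminus E}(\dv(wZ)-b)$. The integrand is negative, so $|K\setminus E|=0$.\qed

\sect{5. Smooth Borders and Doubling}

Take $K$, $G$, $b$ and $E$ from (4.1), and let $\gamma=(uG)^{2/(n-1)}g_H$. By (3.2), $\scal(\gamma)>0$. In (5.1) and (5.2) all geometric quantities refer to $\gamma$, and constants may depend on $\gamma$ and $E$.

In this metric $E$ locally minimizes perimeter minus $\int_E\kappa$, where $\kappa=b\,(uG)^{-n/(n-1)}>0$. We represent $E$ by the open set of points near which it has full measure. Then $E$ contains the interior of $K$. The boundary $\p E$ may be singular, and we need only the following classical fact about it.
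\begin{enumerate}
\item[(F4)] If a ball contained in $E$ touches $\p E$ at $y$, then near $y$ the set $E$ is a smooth domain whose boundary has mean curvature $\kappa$.
\end{enumerate}
Indeed, a blow-up of $E$ at $y$ is a minimizing cone containing a half-space. It is therefore a half-space, and the regularity theorem of De Giorgi and Allard applies; see [S, Chapters 5 and 7] and [Ma, Part III].

\begin{stmt}{Lemma (5.1)}
Every compact set $K_0\subset E$ lies in a compact smoothly bounded domain $\Omega\subset E$ whose boundary has positive mean curvature.
\end{stmt}

\pf We may assume $\p E\neq\emptyset$. Let $d$ be the distance to $\p E$, as a function on $E$, and let $2\kappa_0=\min_{\overline E}\kappa$. We work on the shell $W=\{s<d<4s\}$, with $s$ so small that $d>4s$ on $K_0$. At each point of $W$, the distance from a nearest boundary point is a smooth upper support function for $d$. So $d$ is locally semiconcave on $W$, with $\nabla^2d\le(2/s)\gamma$ when $s$ is small.

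By (F4), nearest boundary points are regular. By the theorems of Rademacher and Sard, almost every $x\in W$ has a unique shortest geodesic to $\p E$ and is not a focal point of the regular part of $\p E$. Near such a point $d$ is smooth. The Riccati equation along the geodesic gives, for small $s$,
\[
\Delta d(x)\le-2\kappa_0+Cd(x)\le-\kappa_0 .
\]

Put $F=e^{-\lambda d}$ with $\lambda=\kappa_0+2n/s$. This function is Lipschitz and locally semiconvex on $W$. At the points just described, $\nabla^2F/(\lambda F)$ has the eigenvalue $\lambda$ in the direction of $\nabla d$. Its other $n-1$ eigenvalues are at least $-2/s$, and their sum is $-\Delta d\ge\kappa_0$. So any $n-1$ of the eigenvalues have sum at least $\kappa_0$. Hence there are $c_1,C_1>0$ such that, almost everywhere on $W$,
\begin{equation}\label{conv}
\nabla^2F\ge-C_1\gamma\qquad\text{and}\qquad\tr_\Pi\nabla^2F\ge c_1\ \text{ for every tangent hyperplane }\Pi .
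\end{equation}

We smooth $F$ by averaging. Choose compactly supported vector fields $X_1,\dots,X_l$ which span $TN$ along $\overline E$. For $a\in\R^l$ let $\Phi_a$ be the time-one map of $\sum a_jX_j$. On a fixed neighborhood $W'\Subset W$ of $\{2s\le d\le3s\}$ set
\[
\tilde F=\int_{\R^l}(F\circ\Phi_a)\,\psi(a)\,da ,
\]
where $\psi$ is a smooth probability density supported near $0$. The function $\tilde F$ is smooth because $a\mapsto\Phi_a(x)$ is a submersion near $a=0$. It tends uniformly to $F$ as the support of $\psi$ shrinks.

Almost everywhere we have $\nabla^2(F\circ\Phi_a)=\Phi_a^*\nabla^2F+O(|a|)$. The form $Q=\nabla^2F+C_1\gamma$ is non-negative, and $d\Phi_a$ is an isometry up to $O(|a|)$. Therefore
\[
\tr_\Pi\Phi_a^*Q\ge(1-O(|a|))\tr_{d\Phi_a(\Pi)}Q ,
\]
and (\ref{conv}) gives $\tr_\Pi\nabla^2(F\circ\Phi_a)\ge c_1/2$ almost everywhere, for small $a$. The singular part of the Hessian of a semiconvex function is non-negative. So this inequality holds in the sense of distributions for every smooth local hyperplane field $\Pi$, and it passes to the average $\tilde F$.

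Finally choose a regular value $z$ of $\tilde F$ with $\max_{\{d=3s\}}\tilde F<z<\min_{\{d=2s\}}\tilde F$, and let
\[
\Omega=\{d\ge3s\}\cup\{2s\le d\le3s,\ \tilde F\le z\}.
\]
Its boundary is smooth and has mean curvature $\tr_{T\p\Omega}\nabla^2\tilde F/|\nabla\tilde F|>0$.\qed

Near $\p\Omega$ write $\gamma=dt^2+\gamma_t$, where $t\in[0,t_0]$ is the distance from the boundary. The coordinate $t\in[-t_0,t_0]$ defines the smooth structure of the double. We use a deformation of the same form as in [CL, section 8].

\begin{stmt}{Lemma (5.2)}
For every small $\delta>0$ there is a smooth even function $h>0$ with $h(t)=|t|$ for $|t|\ge\delta$ such that $dt^2+\gamma_{h(t)}$ has $\scal>0$.
\end{stmt}

\pf Let $\tau=-\frac12\tr_{\gamma_t}\dot\gamma_t$ be the mean curvature of the level sets of $t$. If $t_0$ is small, then $\tau\ge c$, $\scal(\gamma)\ge c$ and $\scal(\gamma_t)\ge-C$ on the collar. We apply the standard formula
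\[
\scal(dt^2+\gamma_t)=\scal(\gamma_t)+2\dot\tau-\tau^2-\tfrac14|\dot\gamma_t|^2
\]
to both families $\gamma_t$ and $\gamma_{h(t)}$. For $|h'|\le1$ and $h''\ge0$ it gives
\begin{align*}
\scal(dt^2+\gamma_{h(t)})&=h'^2\scal(\gamma)+(1-h'^2)\scal(\gamma_h)+2h''\tau\\
&\ge c\,h'^2-C(1-h'^2)+2c\,h'',
\end{align*}
where the curvatures on the right are evaluated at the level $h(t)$.

Let $h_1$ be the convolution of $|t|$ with a smooth even probability density which is positive exactly on $(-1,1)$. Then $h_1=|t|$ outside $(-1,1)$, while $0<h_1\le1$, $|h_1'|\le1$ and $h_1''>0$ inside. Put $h(t)=\delta h_1(t/\delta)$. There is a $\sigma<1$, independent of $\delta$, such that $ch'^2-C(1-h'^2)>0$ for $|t|\ge\sigma\delta$. For $|t|\le\sigma\delta$ we have $h''\ge\delta^{-1}\min_{[-\sigma,\sigma]}h_1''$, so the term $2ch''$ dominates when $\delta$ is small.\qed

\pf[Proof of the Theorem] Let $K_0$ be the complement in $H$ of the open $\ve$-neighborhood of $\Sigma$. For the distance $d_M$ this is clearly a compact subset of $N$.

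The same is true for the intrinsic distance. In that case the closed $g_H$-balls of radius $s<\min(\ve,s_0)$ around points $x\in K_0$ are compact. Integrating (\ref{dist}) over them gives $(2n-Cs^2)|B_s(x)|\le2s\frac{d}{ds}|B_s(x)|$, and hence $|B_s(x)|\ge cs^n$. Since $|N|<\infty$, finitely many of these compact balls cover the closed set $K_0$.

Choose a compact smoothly bounded domain $K\subset N$ with $K_0$ in its interior. Then (4.1), (3.2) and (5.1) provide a conformal metric $\gamma$ with $\scal(\gamma)>0$ and a compact domain $\Omega$, $K_0\subset\Omega\subset N$, with smooth boundary of positive mean curvature. So $V_\ve=H\setminus\Omega$ satisfies (i). For (ii), let $g_\ve$ be the metric of (5.2) on the doubled collar and $\gamma$ on the rest of both copies of $\Omega$.\qed

\begin{thebibliography}{BHHSZ}
\small
\bibitem[A]{A} S. Almeida, \emph{Minimal hypersurfaces of a positive scalar curvature manifold}, Math. Z. 190 (1985), 73--82.
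\bibitem[BHHSZ]{BHHSZ} Y. Bi, T. Hao, S. He, Y. Shi, J. Zhu, \emph{A proof for the Riemannian positive mass theorem up to dimension 19}, arXiv:2603.02769.
\bibitem[BW]{BW} S. Brendle, Y. Wang, \emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, arXiv:2604.08473.
\bibitem[BZ]{BZ} Y. Bi, J. Zhu, \emph{Positive scalar curvature obstructions via singular dimension descent}, arXiv:2606.20528.
\bibitem[CL]{CL} U. Christ, J. Lohkamp, \emph{Singular minimal hypersurfaces and scalar curvature}, arXiv:math/0609338.
\bibitem[CN]{CN} J. Cheeger, A. Naber, \emph{Quantitative stratification and the regularity of harmonic maps and minimal currents}, Comm. Pure Appl. Math. 66 (2013), 965--990.
\bibitem[F]{F} H. Federer, \emph{The singular sets of area minimizing rectifiable currents with codimension one and of area minimizing flat chains modulo two with arbitrary codimension}, Bull. Amer. Math. Soc. 76 (1970), 767--771.
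\bibitem[FS]{FS} D. Fischer-Colbrie, R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. 33 (1980), 199--211.
\bibitem[G]{G} M. Gromov, \emph{Plateau--Stein manifolds}, Cent. Eur. J. Math. 12 (2014), 923--951; arXiv:1811.04316.
\bibitem[GL]{GL} M. Gromov, H. B. Lawson, \emph{Spin and scalar curvature in the presence of a fundamental group I}, Ann. of Math. 111 (1980), 209--230.
\bibitem[GT]{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem[L1]{L1} J. Lohkamp, \emph{Skin structures in scalar curvature geometry}, arXiv:1512.08252.
\bibitem[L2]{L2} J. Lohkamp, \emph{Scalar curvature splittings I: Minimal factors}, arXiv:2012.12223.
\bibitem[L3]{L3} J. Lohkamp, \emph{Scalar curvature splittings II: Removal of singularities}, arXiv:2203.15531.
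\bibitem[Ma]{Ma} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.
\bibitem[S]{S} L. Simon, \emph{Lectures on Geometric Measure Theory}, Proc. Centre Math. Anal. 3, Australian National University, 1983.
\bibitem[SY]{SY} R. Schoen, S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. 28 (1979), 159--183.
\end{thebibliography}

\end{document}
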